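\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\mumin}{\mu_{\min}}

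\title{Exact reduction of order for generalized ladder operators and the lowest-order integrals of superintegrable systems with Painlev\'e VI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $J$ be a generalized ladder operator of a Schr\"odinger operator $M$, so that $[N,J]=2kJ$ with $N=\sqrt M$. Marquette and Parr showed that integer parameters in the norm polynomial give the powers $J^n$ a removable right factor in $N$. We determine the greatest such factor for every $n$ and for ladders of every order. The order of the reduced power is eventually $\lambda n+\delta$. Its minimum over all Darboux transforms of $M$ is $\lambda n+(\delta\bmod 2)$, and one Darboux chain attains this for all $n$ at once. The Marquette--Parr factor is the greatest one for every Painlev\'e VI potential that is not a Darboux transform of a P\"oschl--Teller potential, but it is not the greatest in general. We then describe all integrals of the oscillator, Coulomb and free radial extensions of $M$ and find the least order of an additional integral. For the Painlev\'e VI oscillator with $k=p/q$ and generic parameters this order is $2p+4q-2$. The formula has one exceptional case, for the Coulomb extension, in which we show that it can fail. Finally, apart from soliton potentials, the Hamiltonian, $M$ and the reduced ladder integral generate the whole symmetry algebra if and only if no Darboux chain lowers the order of that integral.
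\end{abstract}

\medskip
\noindent\textbf{Keywords:} Painlev\'e VI; quantum superintegrability; generalized ladder operators; reduction of order; Darboux transformations; Bruhat--Tits tree.

\smallskip
\noindent\textbf{MSC 2020:} 81R12; 34M55; 81Q60; 20E08.

\section{Introduction}

The sixth Painlev\'e transcendent occurs in quantum mechanics in the angular part of planar potentials that separate in polar coordinates and have an additional integral of higher order. It was found in the classification of third-order integrals \cite{TW}, and with all four parameters at fourth order \cite{ELW}. Families with integrals of arbitrary order were proposed in \cite{EWY}, and the cubic algebras of the fourth-order systems were computed in \cite{MPost}. These models are transcendental relatives of the Tremblay--Turbiner--Winternitz (TTW) system \cite{TTW}, whose integrals Kalnins, Kress and Miller obtained by multiplying angular and radial recurrence operators \cite{KKM}.

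Marquette and Parr \cite{MP} have extended the recurrence method to Painlev\'e VI. They consider $M=-\partial_\theta^2+V(\theta)$ with a ladder operator $J$ that is polynomial in $N=\sqrt M$ and satisfies $[N,J]=2kJ$. Ladders of order $\mu\le2$ give P\"oschl--Teller potentials, and orders $3$ and $4$ give Painlev\'e VI. The planar integrals are built from powers of $J$, so their order depends on the spectral factors that can be removed from $J^n$. Theorem~3.3 of \cite{MP} assumes that the norm polynomial has the form
\begin{equation}
 \Phi(N)=J_+J_-=\prod_{j=1}^\mu\bigl[k^2\rho_j^2-(N-k)^2\bigr],\qquad J_\pm=J|_{N\mapsto\pm N},
 \label{eq:norm}
\end{equation}
and states that $J^n$ has the right factor
\begin{equation}
 D_S^{(n)}(N)=\prod_{s\in S}\ \prod_{i=0}^{n-s-1}\bigl[N+k(s+2i+1)\bigr].
 \label{eq:DS}
\end{equation}
Here $S$ consists of at most one odd and one even nonnegative integer among the $\pm\rho_j$. The theorem gives an upper bound for the order of the reduced ladder. It does not say whether more can be removed, and \cite{MP} leaves open whether the resulting integrals have the least order and whether they generate all symmetries.

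Answers were known for some elementary potentials. For the TTW system with noninteger $\rho_1,\rho_2$, Marquette and Parr \cite{MP23} showed that $J^n$ has no factor, and obtained the least order $2(p+q-1)$ and the full symmetry algebra. For rational extensions of the harmonic oscillator, G\'omez-Ullate, Grandati, McIntyre and Milson \cite{GGMM} computed the orders of the primitive differential ladders, and the factors of their powers, from Maya diagrams. Both arguments use explicit formulas that a transcendental potential does not have.

Our first aim is an exact version of the reduction theorem, valid at every order $\mu$. The form \eqref{eq:norm} is automatic once $J$ itself has no spectral factor. The numbers $\pm\rho_j$ fall canonically into blocks, and the greatest right factor of $J^n$ is an explicit product over the blocks (Theorem~\ref{th:factor}). A Darboux chain removes every factor except one elementary family (Theorem~\ref{th:normal}). This decides when \eqref{eq:DS} is the whole factor (Corollary~\ref{cor:tight}). We also show that no larger factor can be deduced from $\Phi$ alone (Theorem~\ref{th:exist}).

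Our second aim is to settle the two questions about the planar systems. For an arbitrary analytic angular potential we describe all integrals (Theorem~\ref{th:all}) and express the least order of an additional integral through the least orders of the ladders (Theorem~\ref{th:least}). The Coulomb extension needs a hypothesis here, and we show by an example that it cannot be dropped. Theorem~\ref{th:generate} says exactly when the reduced ladder integral generates the symmetry algebra. Table~\ref{tab:orders} gives the outcome for Painlev\'e VI; throughout, $x_+=\max(x,0)$.

\begin{table}[ht]
\centering
\caption{Least order of an additional integral for a Painlev\'e VI potential that is not a Darboux transform of a P\"oschl--Teller potential. The integers $p,q$ are coprime and $\mu_q=\mu q-\sum_{s\in S}(q-s)_+$.}
\label{tab:orders}
\small
\begin{tabular}{@{}llll@{}}
\toprule
Radial part & $k$ & Least order & $\mu=4$, no integer $\rho_j$\\
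\midrule
Oscillator & $p/q$ & $2p+2\lceil\mu_q/2\rceil-2$ & $2p+4q-2$\\
Coulomb & $p/(2q)$ & $2p+2\lceil\mu_q/2\rceil-2$ & $2p+4q-2$\\
Free, $p$ even & $p/(2q)$ & $p+2\lceil\mu_q/2\rceil-2$ & $p+4q-2$\\
Free, $p$ odd & $p/(2q)$ & $p+\mu_q-1$ & $p+4q-1$\\
\bottomrule
\end{tabular}
\end{table}

The method is to read $J$ as a $2\times2$ difference system in the spectral variable. Such systems underlie the Lax pairs for Painlev\'e VI in \cite{AB,OR}, and moving or removing their singularities by gauge transformations is an established technique \cite{BJ,Rains}. We record the singularities as a walk in the tree of lattices \cite{Serre}. A spectral factor then corresponds to an edge crossed more than once, and a Darboux transformation moves one stop of the walk together with its mirror image. The expansion of planar integrals in ladder products follows the strategy of \cite{MP23}, and the residue conditions that result resemble those used for Hecke algebras in \cite{GKV}.

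Section~\ref{sec:ladders} sets up the ladder operators. Sections~\ref{sec:factor} and~\ref{sec:darboux} contain the reduction theorem and its relation to Darboux chains, and Section~\ref{sec:PVI} specializes them to Painlev\'e VI. Sections~\ref{sec:integrals} and~\ref{sec:lowest} treat the planar systems. Section~\ref{sec:conclusion} lists what remains open.

\section{Formal Ladder Operators and Their Norm Polynomials}
\label{sec:ladders}

We begin by representing ladder operators as polynomial matrices. A reflection identity for these matrices fixes the form of the norm polynomial. We then show that, apart from soliton potentials, the ladder of a given step is unique up to a spectral factor.

Let $V$ be analytic, and possibly complex valued, on an open interval $I$. Write $\cS_\nu=\cS_{-\nu}$ for the two-dimensional space of solutions of $M\psi=\nu^2\psi$. No boundary conditions are imposed in this paper. A \emph{formal operator} is an expression $L=F(\theta,N)+G(\theta,N)\partial_\theta$, polynomial in $N$ with analytic coefficients, in which $N$ acts first. Thus it acts on $\cS_\nu$ as $F(\theta,\nu)+G(\theta,\nu)\partial_\theta$. Its \emph{order} is $\max(\deg F,\deg G+1)$.

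We call $L$ a \emph{ladder of step $h$} if it maps $\cS_\nu$ into $\cS_{\nu+h}$ for all $\nu\in\CC$. This means
\begin{equation}
 F''+2(V-\nu^2)G'+V'G=-h(2\nu+h)F,\qquad G''+2F'=-h(2\nu+h)G,
 \label{eq:ladder}
\end{equation}
which for $h=2k$ is the system of \cite[Section~3]{MP}. The ladders of step $h$ form a $\CC[N]$-module $\cL_h$. Let $\mumin(h)$ be the least order of a nonzero element, with $\mumin(h)=\infty$ if there is none.

If $L$ has order $\mu$, write $F=F_0\nu^\mu+\cdots$ and $G=G_0\nu^{\mu-1}+\cdots$. The leading terms of \eqref{eq:ladder} give
\[
 F_0\pm iG_0=c_\pm e^{\pm ih\theta}
\]
with constants $c_\pm$, not both zero. These constants multiply when ladders are composed. If $h\ne0$ then $G_0\neq0$, so $\mu\ge1$.

On the Cauchy data $(\psi,\psi')$ the ladder acts by the matrix
\[
 L_\theta(\nu)=\begin{pmatrix}F&G\\F'+(V-\nu^2)G&F+G'\end{pmatrix}
 =T(\nu+h)L_{\theta_0}(\nu)T(\nu)^{-1}.
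\]
Here the transfer matrix $T$ from $\theta_0$ to $\theta$ is entire and even in $\nu$ and has determinant one. We fix $\theta_0$ and write $L(\nu)$ for $L_{\theta_0}(\nu)$. The formula has four consequences. The determinant $\det L(\nu)=c_+c_-\nu^{2\mu}+\cdots$ is independent of $\theta_0$. The adjugate $\adj L(\nu)$ is the matrix of $F+G'-G\partial_\theta$, which maps $\cS_{\nu+h}$ into $\cS_\nu$. A polynomial in $N$ is a right factor of $L$ exactly when it divides the four entries of $L(\nu)$. Finally, a ladder on a subinterval continues analytically to a ladder on $I$, so we may shrink $I$ freely. We call $L$ \emph{primitive} if $L(\nu)\ne0$ for all $\nu$.

\begin{lemma}\label{lem:reflect}
Let $L\in\cL_h$ have order $\mu$. Suppose either that $\mu=\mumin(h)$, or that $L$ is primitive, $c_+c_-\ne0$ and $L(-\nu-h)L(\nu)$ is scalar. Then $L$ is primitive and
\begin{equation}
 L(-\nu-h)=(-1)^\mu\adj L(\nu).
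 \label{eq:reflect}
\end{equation}
In particular the nonzero matrix $L(-h/2)$ is scalar if $\mu$ is even and traceless if $\mu$ is odd.
\end{lemma}

\begin{proof}
The matrix $L^*(\nu)=\adj L(-\nu-h)$ defines a ladder of step $h$ with leading coefficients $(-1)^\mu F_0$ and $(-1)^\mu G_0$. In the first case $L$ is clearly primitive, and $L^*-(-1)^\mu L$ vanishes because its order is less than $\mu$. In the second case $L^*=fL$ for a rational function $f$. Both matrices are primitive, so $f$ is constant, and the leading coefficients give $f=(-1)^\mu$.
\end{proof}

\begin{definition*}
Let $k>0$. A \emph{ladder pair} $(M,J)$ consists of $M$ and a primitive ladder $J$ of step $2k$ such that $c_+c_-=1$ and $J_+J_-$ is scalar. Its order $\mu$ is the order of $J$.
\end{definition*}

This is the setting of \cite{MP}, where a translation of $\theta$ makes $c_\pm=1$. Primitivity costs nothing, since a factor $f(N)$ of $J$ merely multiplies $J^n$ by $\prod_{j=0}^{n-1}f(N+2kj)$. If $V$ is real, a ladder of least order can be chosen real, so that $c_-=\overline{c_+}$. By Lemma~\ref{lem:reflect} it then gives a ladder pair after scaling.

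For a ladder pair, \eqref{eq:reflect} shows that $\det J(\nu)$ is even in $\nu+k$ and that $\Phi(\nu)=(-1)^\mu\det J(-\nu)$. Hence
\begin{equation}
 \det J(\nu)=\prod_{j=1}^\mu\bigl[(\nu+k)^2-k^2\rho_j^2\bigr]
 \label{eq:det}
\end{equation}
for some $\rho_j\in\CC$, and \eqref{eq:norm} always holds. If $\mu$ is even then $J(-k)$ is invertible, so no $\rho_j$ vanishes. Write
\[
 J^n=L^{(n)}\cD_n(N),\qquad \mu_n=\ord L^{(n)}=n\mu-\deg\cD_n,
\]
with $\cD_n$ monic and $L^{(n)}$ primitive. Then $(M,L^{(n)})$ is a ladder pair of step $2nk$, and $\cD_n$ is the factor that we wish to find.

\subsection{Darboux transformations and uniqueness}

Take a nonzero seed $\psi_0\in\cS_{\nu_0}$, shrink $I$ so that it has no zeros, and put $w=\psi_0'/\psi_0$. The operator $A=\partial_\theta-w$ intertwines $M$ with $\widetilde M=M-2w'$. Its matrix satisfies
\begin{equation}
 A(\nu)=\begin{pmatrix}-w&1\\w^2+\nu_0^2-\nu^2&-w\end{pmatrix},\qquad
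 \det A(\nu)=\nu^2-\nu_0^2,\qquad \ker A(\nu_0)=\CC\psi_0.
 \label{eq:A}
\end{equation}
The dressed ladder $AJA^\dagger$, where $A^\dagger=-\partial_\theta-w$, has matrix $A(\nu+2k)J(\nu)\adj A(\nu)$. Its primitive part $\widetilde J$ gives a ladder pair $(\widetilde M,\widetilde J)$, and the seed $1/\psi_0$ leads back to $(M,J)$. Pairs or potentials joined by a finite chain of such steps are \emph{Darboux equivalent}. A \emph{soliton potential} is one that is Darboux equivalent to $V=0$.

We need the structure of $\cL_0$ for an arbitrary $V$. The trace of an element of $\cL_0$ is independent of $\theta$, so each element is a scalar polynomial plus a traceless ladder. A traceless ladder has $F=-G'/2$, hence $F_0=0$ and $G_0$ constant. If nonzero ones exist, subtraction of leading terms shows that they are all polynomial multiples of one of least order, say $Q$. Then $Q(-\nu)$ is a constant multiple of $Q(\nu)$, and $Q(0)\ne0$ forces $Q$ to be even. Thus $Q$ is an ordinary differential operator of odd order commuting with $M$. We put $d_0=\ord Q$, and $d_0=\infty$ if $\cL_0=\CC[N]$.

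\begin{proposition}\label{prop:unique}
If $(M,J)$ is a ladder pair and $V$ is not a soliton potential, then $d_0=\infty$ and $\cL_{2nk}=L^{(n)}\CC[N]$ for all $n\ge1$. In particular $\mumin(2nk)=\mu_n$.
\end{proposition}

\begin{proof}
Suppose that $Q$ exists. We show by induction on $d_0$ that $V$ is a soliton potential. Write $\det Q=R(x)$ with $x=\nu^2$, so that $\deg R=d_0$. The traceless ladder $\adj J(\nu)\,Q(\nu+2k)J(\nu)$ is a multiple of $Q(\nu)$, so $R((\nu+2k)^2)/R(\nu^2)$ is the square of a rational function. The zeros of odd multiplicity of $R(\nu^2)$ therefore form a finite set invariant under $\nu\mapsto\nu+2k$, which must be empty. Hence every nonzero root of $R$ has even multiplicity.

If $d_0=1$ we may take $Q=\partial_\theta$. Then $R=x-V$, and so $V=0$. If $d_0\ge3$ then $R$ has a multiple root $x_0$. In a basis whose first vector spans $\ker Q|_{x=x_0}$ we have $Q=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$ with $a(x_0)=c(x_0)=0\ne b(x_0)$. Since $R=-a^2-bc$, the entry $c$ is divisible by $(x-x_0)^2$. Use this kernel as a seed. By \eqref{eq:A}, $A=A_1\diag(x-x_0,1)$ with $A_1$ polynomial and of constant determinant. So $AQA^{-1}$ is divisible by $x-x_0$, and $\widetilde M$ has a smaller $d_0$. This completes the induction.

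Thus $\cL_0=\CC[N]$. For $L\in\cL_{2nk}$ the product $\adj L^{(n)}(\nu)\,L(\nu)$ is scalar, so $L$ is a rational multiple of $L^{(n)}$. The multiplier is a polynomial because $L^{(n)}$ is primitive.
\end{proof}

Computing $\cD_n$ therefore determines all ladders whose step is a multiple of $2k$. The computation in the next section applies to soliton potentials as well.

\section{The Greatest Spectral Factor of a Power}
\label{sec:factor}

We attach to a ladder pair one finite walk in a tree for each class $C\in\CC/2k\ZZ$, and read $\cD_n$ from the edges that are crossed repeatedly. The two classes with $C=-C$, namely $C_0=2k\ZZ$ and $C_1=k+2k\ZZ$, carry a reflection that accounts for \eqref{eq:DS}.

\subsection{The walk of a ladder pair}

We use the following facts from \cite[Chapter~II, \S1]{Serre}. The $\CC[[t]]$-lattices in $\CC((t))^2$, taken up to scaling, are the vertices of a tree $\cT$. The group $GL_2(\CC((t)))$ acts on $\cT$ by isometries, and scalars act trivially. The neighbours of the vertex $o$ of the standard lattice correspond to the lines in $\CC^2$. If $P(t)$ has entries in $\CC[[t]]$, $P(0)\ne0$ and $\det P\ne0$, then $\dist(o,P^{-1}o)$ is the order of vanishing of $\det P$. When this is positive, the geodesic from $o$ to $P^{-1}o$ passes first through the neighbour $\ker P(0)$. The last two statements follow from the Smith normal form.

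Put $L^{(0)}=1$ and $L^{(-n)}(\nu)=L^{(n)}(-\nu)$. By \eqref{eq:reflect}, for all integers $m,n$ the product $L^{(m)}(\nu+2kn)L^{(n)}(\nu)$ is a scalar rational multiple of $L^{(m+n)}(\nu)$. For a class $C$ choose $\nu_*\in C$ and define
\[
 v(\nu_*+2kn)=L^{(n)}(\nu_*+t)^{-1}o,\qquad n\in\ZZ .
\]
Replacing $\nu_*$ by $\nu_*+2km$ moves all these vertices by the single isometry $L^{(m)}(\nu_*+t)$. We may therefore regard $v$ as a map from $C$ to one tree $\cT_C$, described in the \emph{frame at $\nu_*$}. A change of $\theta_0$ likewise acts by an isometry. Let $\val_\nu$ denote the order of vanishing at $\nu$. The frame at $\nu$ shows that
\begin{equation}
 \dist\bigl(v(\nu),v(\nu+2kn)\bigr)=\val_\nu\det L^{(n)}.
 \label{eq:dist}
\end{equation}
The neighbours of $v(\nu)$ are the lines in $\cS_\nu$. If $v(\nu+2kn)\ne v(\nu)$, the neighbour in its direction is $\ker L^{(n)}(\nu)$.

The substitution $t\mapsto-t$ carries the frame at $\nu_*$ to the frame at $-\nu_*$ and is compatible with changes of frame. It defines isometries $\sigma\colon\cT_C\to\cT_{-C}$ with $\sigma^2=1$ and $\sigma v(\nu)=v(-\nu)$. Call a vertex of $\cT_{C_0}$ or $\cT_{C_1}$ \emph{plain} if $\sigma$ fixes it and all its neighbours.

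\begin{lemma}\label{lem:plain}
\textup{(i)} For $m\ge0$ the vertices $v(\pm mk)$ are plain if and only if $\mu_m$ is even. In particular $v(0)$ is plain.

\textup{(ii)} Of two adjacent fixed vertices of $\cT_{C_0}$ exactly one is plain, and a fixed vertex that is not plain has exactly two fixed neighbours.
\end{lemma}

\begin{proof}
In the frame at $-mk$, the map $\sigma$ is $t\mapsto-t$ followed by $L^{(m)}(-mk+t)^{-1}$. It fixes $o$ and all its neighbours exactly when $L^{(m)}(-mk)$ is scalar. Lemma~\ref{lem:reflect} gives (i).

For (ii) use the frame at $0$, where $\sigma$ is just $t\mapsto-t$. If $\sigma\Lambda=t^a\Lambda$ for a lattice $\Lambda$, then $a=0$ because $\sigma^2=1$. Every eigenbasis of $\Lambda/t\Lambda$ lifts, through the projections $(1\pm\sigma)/2$, to a basis of $\Lambda$ with $\sigma e_i=\pm e_i$. If the two signs agree, the vertex is plain. If they differ, exactly two lines are fixed. A fixed neighbour has a basis $e_1,te_2$ for a suitable choice of $e_1,e_2$, and this reverses one of the signs.
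\end{proof}

By \eqref{eq:det} and \eqref{eq:dist}, the distance from $v(k(b-1))$ to $v(k(b+1))$ is the multiplicity of $b$ in the list $\pm\rho_1,\ldots,\pm\rho_\mu$. Join these two vertices by their geodesic and give each of its steps the label $b$. In each class the geodesics fit together into a finite walk, and the walks have $2\mu$ steps in all.

\begin{definition*}
A \emph{block} is the set of labels of all steps that cross one given edge.
\end{definition*}

The blocks partition the list $\pm\rho_1,\ldots,\pm\rho_\mu$. The elements of a block are distinct, because a geodesic crosses no edge twice, and they differ by even integers. We list them in the order $b_1<b_2<\cdots$ of the walk. The reflection $\sigma$ sends a block $B$ to the block $-B$.

\subsection{The exact factor}

For $b'-b$ a positive even integer put
\[
 D^{(n)}_{b,b'}(N)=\prod_{i=0}^{n-1-(b'-b)/2}\bigl[N+k(1-b+2i)\bigr].
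\]

\begin{theorem}\label{th:factor}
For every ladder pair and every $n\ge1$, the greatest right factor of $J^n$ and the order of the reduced ladder are
\begin{align}
 \cD_n&=\prod_B\ \prod_{1\le i<j\le|B|}\Bigl(D^{(n)}_{b_i,b_j}\Bigr)^{(-1)^{j-i-1}},\label{eq:Dn}\\
 \mu_n&=n\mu-\sum_B\ \sum_{1\le i<j\le|B|}(-1)^{j-i-1}\Bigl(n-\frac{b_j-b_i}{2}\Bigr)_+,\label{eq:mun}
\end{align}
where $B=\{b_1<b_2<\cdots\}$ runs over the blocks.
\end{theorem}

\begin{proof}
Fix $\nu$. Let $c_B$ be the number of $b\in B$ for which $k(b-1)$ lies in the window $\{\nu,\nu+2k,\ldots,\nu+2k(n-1)\}$. Then $\val_\nu\det J^n=\sum_Bc_B$. The part of the walk from $v(\nu)$ to $v(\nu+2kn)$ crosses the edge of $B$ exactly $c_B$ times. In a tree, the distance between the ends of a walk is the number of edges crossed an odd number of times. By \eqref{eq:dist}, $\val_\nu\det L^{(n)}$ is therefore the number of odd $c_B$. Since $\det J^n=\cD_n^2\det L^{(n)}$, we obtain
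\begin{equation}
 \val_\nu\cD_n=\sum_B\lfloor c_B/2\rfloor .
 \label{eq:val}
\end{equation}
The polynomial $D^{(n)}_{b,b'}$ has a simple zero at $\nu$ if both $k(b-1)$ and $k(b'-1)$ lie in the window, and no zero there otherwise. The elements of $B$ counted by $c_B$ are consecutive in $B$, and $\sum_{1\le i<j\le c}(-1)^{j-i-1}=\lfloor c/2\rfloor$. This proves \eqref{eq:Dn}, and \eqref{eq:mun} follows by taking degrees.
\end{proof}

From now on $S$ contains the least positive odd integer among the $\pm\rho_j$, if there is one. When $\mu$ is even it also contains the least positive even integer among them, if there is one. For even $\mu$ this is the set of \cite{MP}. For odd $\mu$ the set of \cite{MP} may contain an even $s$ as well, but only if the traceless matrix $J^{s+1}(-(s+1)k)$ happens to vanish.

For $s\in S$, the vertices $v(\nu)$ with $\nu=k(1-s),k(3-s),\ldots,k(s-1)$ all coincide with one vertex, which is plain by Lemma~\ref{lem:plain}. The walk enters and leaves it along edges exchanged by $\sigma$, and hence along the same edge. So $-s$ and $s$ lie in a common block. Since $D_S^{(n)}=\prod_{s\in S}D^{(n)}_{-s,s}$, formula \eqref{eq:val} shows that $D_S^{(n)}$ divides $\cD_n$.

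\begin{definition*}
A ladder pair is \emph{tight} if $\cD_n=D_S^{(n)}$ for all $n$.
\end{definition*}

Let $\beta_C=\sum\lfloor|B|/2\rfloor$, summed over the blocks of the walk of $C$. By \eqref{eq:val}, $\beta_C$ is the largest value of $\val_\nu\cD_n$ for $\nu\in C$ and $n\ge1$. It is attained whenever the window contains all the zeros of $\det J$ in $C$.

\begin{lemma}\label{lem:tight}
We have $\sum_C\beta_C\ge|S|$, and the following are equivalent:
\begin{enumerate}
\item[\textup{(a)}] the pair is tight;
\item[\textup{(b)}] $\beta_{C_0}\le1$, $\beta_{C_1}\le1$ if $\mu$ is even, and $\beta_C=0$ in all other cases;
\item[\textup{(c)}] $\sum_C\beta_C=|S|$;
\item[\textup{(d)}] the only blocks with more than one element are the $|S|$ blocks $\{-s,s\}$, $s\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $s\in S$ gives $\beta_C\ge1$ in its own class, which proves the inequality. The zeros of $D_S^{(n)}$ are simple and lie in these classes, so (a) implies (b). A class without labels has $\beta_C=0$, so (b) implies (c). Under (c), the block through $\pm s$ has at most three elements and all remaining blocks have one. The block through $\pm s$ is symmetric, so a third element would be $0$. This is impossible, since either $s$ is odd or $\mu$ is even. Thus (d) holds, and (d) implies (a) by Theorem~\ref{th:factor}.
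\end{proof}

We next explain the origin of the blocks that are not forced by the reflection.

\section{Reduction of Order and Darboux Chains}
\label{sec:darboux}

A Darboux transformation changes the walks locally and leaves their ends fixed. We use this to straighten the walks, which minimizes all the orders $\mu_n$ together. The result characterizes tight pairs, and we then construct a tight pair for every possible norm polynomial.

\begin{lemma}\label{lem:move}
For a Darboux transformation with seed $\psi_0\in\cS_{\nu_0}$, the trees of the two pairs can be identified, compatibly with $\sigma$, so that $\tilde v(\nu)=v(\nu)$ for $\nu\ne\pm\nu_0$. If $\nu_0\ne0$, then $\tilde v(\nu_0)$ is the neighbour $\CC\psi_0$ of $v(\nu_0)$. If $\nu_0=0$, then $\tilde v(0)$ is the fixed vertex at distance two from $v(0)$ beyond the neighbour $\CC\psi_0$.
\end{lemma}

\begin{proof}
Up to a scalar, $\widetilde L^{(n)}(\nu)=A(\nu+2kn)L^{(n)}(\nu)A(\nu)^{-1}$. Identify the frames at $\nu$ by $A(\nu+t)^{-1}$. This respects changes of frame, and it respects $\sigma$ because $A$ is even. In the frame at $\nu$ we then have $\tilde v(\nu)=A(\nu+t)^{-1}o$, and the claims follow from \eqref{eq:A}. The vertex in the last claim is unique by Lemma~\ref{lem:plain}(ii).
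\end{proof}

In each class, $v(\nu+2kn)$ is a constant vertex $v_-$ for $n\ll0$ and a constant vertex $v_+$ for $n\gg0$. Let $\gamma_C$ be the geodesic from $v_-$ to $v_+$. Its edges are those of the blocks of odd size. Define
\begin{equation}
 \lambda=\frac12\sum_C|\gamma_C|=\mu-\sum_C\beta_C,\qquad
 \delta=\sum_C\sum_{\nu\in C}\dist\bigl(v(\nu),\gamma_C\bigr),
 \label{eq:lambda}
\end{equation}
and let $\epsilon\in\{0,1\}$ be the parity of $\delta$.

\begin{theorem}\label{th:normal}
Let $(M,J)$ be a ladder pair.
\begin{enumerate}
\item[\textup{(i)}] $\mu_n=\lambda n+\delta$ for all positive integers $n\ge\max_j|\operatorname{Re}\rho_j|$.
\item[\textup{(ii)}] The integers $\lambda$ and $\epsilon$ are Darboux invariants, and $\mu_n\ge\lambda n+\epsilon$ for all $n\ge1$.
\item[\textup{(iii)}] There is a Darboux equivalent pair with $\mu_n=\lambda n+\epsilon$ for all $n\ge1$. For this pair $\cD_n=1$ if $\epsilon=0$, and $\cD_n=\prod_{j=1}^{n-1}(N+2kj)$ if $\epsilon=1$.
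\end{enumerate}
\end{theorem}

\begin{proof}
Summing \eqref{eq:dist} gives
\begin{equation}
 2\mu_n=\sum_{\nu\in\CC}\dist\bigl(v(\nu),v(\nu+2kn)\bigr).
 \label{eq:sum}
\end{equation}
Split each class into $n$ progressions of difference $2kn$. A progression contributes the length of a journey from $v_-$ to $v_+$ with stops at its vertices. A journey through $x$ has length at least $|\gamma_C|+2\dist(x,\gamma_C)$, with equality if $x$ is the only intermediate stop. If $b$ and $b'$ are the first and last labels in $C$, only the $(b'-b)/2$ points $k(b+1),\ldots,k(b'-1)$ can give intermediate stops. For $n\ge\max_j|\operatorname{Re}\rho_j|$ they lie in different progressions, and (i) follows. For every $n$ we get
\begin{equation}
 \mu_n\ge\lambda n+\dist\bigl(v(0),\gamma_{C_0}\bigr).
 \label{eq:lower}
\end{equation}

The points $\nu$ and $-\nu$ contribute equally to $\delta$, so $\delta\equiv\dist(v(0),\gamma_{C_0})\pmod 2$. The reflection fixes $v(0)$ and reverses $\gamma_{C_0}$. It therefore fixes the vertex $m$ of $\gamma_{C_0}$ nearest to $v(0)$, which must be the midpoint, and every vertex between $v(0)$ and $m$. By Lemma~\ref{lem:plain}, $\epsilon=0$ if $m$ is plain and $\epsilon=1$ otherwise. Lemma~\ref{lem:move} shows that Darboux transformations change neither the geodesics $\gamma_C$ nor $\sigma$. Together with \eqref{eq:lower}, this proves (ii).

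By Lemma~\ref{lem:move}, a finite chain can move any $v(\nu)$ with $\nu\ne0$ to any prescribed vertex, while $v(-\nu)$ moves to the mirror image. Use such moves to make $v$ jump just once, from $v_-$ to $v_+$, in every class $C\ne C_0$; in $C_1$ the jump is placed between $-k$ and $k$. In $C_0$ arrange that $v(\nu)=v_\pm$ for $\pm\nu>0$. Then move $v(0)$ towards $m$, two edges at a time, until its distance from $m$ is $\epsilon$. Finitely many moves suffice, and now \eqref{eq:sum} gives $\mu_n=\lambda n+\epsilon$ for all $n$. Hence $\deg\cD_n=(n-1)\epsilon$. If $\epsilon=1$ the walk of $C_0$ has the labels $\pm1$, so $\cD_n=D^{(n)}_{-1,1}$.
\end{proof}

\begin{corollary}\label{cor:tight}
A ladder pair is tight if and only if no Darboux chain lowers $\lceil\mu/2\rceil$. No Darboux chain lowers $\mu$ itself if and only if the pair is tight and $S$ contains no even number.
\end{corollary}

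\begin{proof}
The least order in the Darboux class is $\lambda+\epsilon$. For a tight pair, $\lambda=\mu-|S|$ and $\delta=\sum_{s\in S}s$. Thus $\lambda+\epsilon=\mu$ if $S$ contains no even number. Otherwise $\mu$ is even and $\lambda+\epsilon=\mu-1$.

Suppose that the pair is not tight, so that $\lambda\le\mu-|S|-1$ by Lemma~\ref{lem:tight}. If $S$ contains no odd number, then $v$ is constant on $C_0$ and $\epsilon=0$. Hence $\lambda+\epsilon\le\mu-1$ in all cases, and $\lambda+\epsilon\le\mu-2$ if $S$ contains an even number. It remains to consider even $\mu$ with no even number in $S$. Then $v$ is constant and plain on $C_1$, and the chain in Theorem~\ref{th:normal}(iii) leaves it so. By Lemma~\ref{lem:plain} the final order $\lambda+\epsilon$ is even, and so it is at most $\mu-2$.
\end{proof}

In particular every pair of order at most two is tight. By \cite[Sections~4 and~5]{MP}, up to a translation of $\theta$ the pairs of order two are the P\"oschl--Teller pairs
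\begin{equation}
\begin{aligned}
 V&=\frac{k^2}{4}\left[\frac{(\rho_1+\rho_2)^2-1}{\sin^2k\theta}+\frac{(\rho_1-\rho_2)^2-1}{\cos^2k\theta}\right],\\
 J&=[\sin(2k\theta)\partial_\theta+\cos(2k\theta)N](N+k)+k^2\rho_1\rho_2 ,
\end{aligned}
\label{eq:PT}
\end{equation}
with $\rho_1\rho_2\ne0$. The pairs of order one are obtained by putting $\rho_2=0$ and removing the factor $N+k$.

\subsection{Tight pairs with a prescribed norm polynomial}

\begin{theorem}\label{th:exist}
Let $\mu\ge1$ and $\rho_1,\ldots,\rho_\mu\in\CC$, with all $\rho_j\ne0$ if $\mu$ is even. There is a tight ladder pair with norm polynomial \eqref{eq:norm}.
\end{theorem}

\begin{proof}
By \eqref{eq:PT} we may assume $\mu\ge3$. Put $z=\nu+k$. A polynomial matrix $\left(\begin{smallmatrix}P-R/2&G\\W&P+R/2\end{smallmatrix}\right)$ is the matrix of a ladder of step $2k$ exactly when
\begin{equation}
\begin{aligned}
 P'&=-2kzG,& R'&=2(V-z^2-k^2)G-2W,\\
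 G'&=R,& W'&=-(V-z^2-k^2)R-4kzP.
\end{aligned}
\label{eq:flow}
\end{equation}
We seek polynomials whose powers of $z$ descend in steps of two:
\begin{align*}
 P&=\cos(2k\theta)z^\mu+\cdots,& G&=\sin(2k\theta)z^{\mu-1}+G_2z^{\mu-3}+\cdots,\\
 R&=2k\cos(2k\theta)z^{\mu-1}+\cdots,& W&=-\sin(2k\theta)z^{\mu+1}+W_2z^{\mu-1}+\cdots.
\end{align*}
These parities give \eqref{eq:reflect}, so the norm is scalar. If we set $V=(G_2+W_2)/\sin(2k\theta)-k^2$, the equations \eqref{eq:flow} for the leading coefficients hold identically. The others form an analytic first-order system, solved for the derivatives of the remaining coefficients. It has a local solution for any initial values at $\theta_0=\pi/(4k)$. Thus we may prescribe
\[
 J=\begin{pmatrix}a(z)&G(z)\\W(z)&(-1)^\mu a(-z)\end{pmatrix}\quad\text{at }\theta_0,
\]
where $\deg a\le\mu-2$, and $G$ and $-W$ are monic with the stated degrees and parity.

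Let $\Delta=\prod_j(z^2-k^2\rho_j^2)$ and $\Omega=k\ZZ+\{0,\pm k\rho_1,\ldots,\pm k\rho_\mu\}$. Choose $G$ with simple roots, all nonzero roots lying outside $\Omega$, and let $\pm\zeta$ be two nonzero roots. Determine $a$ by its values at the $\mu-1$ roots of $G$, chosen so that $(-1)^\mu a(z)a(-z)=\Delta(z)$ at each root. We take $a(\zeta)=\alpha G'(\zeta)$ with $\alpha$ large, so that $a(-\zeta)=O(1/\alpha)$, and keep the other values fixed. Put $W=[(-1)^\mu a(z)a(-z)-\Delta]/G$. Then $\det J=\Delta$, and $J$ is primitive because $G$ and $\Delta$ have no common root.

As $\alpha\to\infty$ we have $a/\alpha\to G/(z-\zeta)$, and therefore, coefficient by coefficient,
\[
 \alpha^{-1}\diag(\alpha,1)\,J\,\diag(\alpha,1)^{-1}\longrightarrow
 J_\infty=G(z)\begin{pmatrix}1\\(z+\zeta)^{-1}\end{pmatrix}\begin{pmatrix}(z-\zeta)^{-1}&1\end{pmatrix}.
\]
In the product of two consecutive shifts of $J_\infty$ the inner scalar is $(z+2k-\zeta)^{-1}+(z+\zeta)^{-1}$, whose numerator is $2(\nu+2k)$. At points of $\Omega$, the $n$-fold product therefore vanishes to the same order as
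\[
 \prod_{j=0}^{n-1}G(\nu+k+2kj)\prod_{j=1}^{n-1}(\nu+2kj).
\]
This order is at most one on $C_0$, at most one on $C_1$ if $\mu$ is even, and zero otherwise. Only the finitely many classes in $\Omega$ can have $\beta_C\ne0$. For each of them $\beta_C=\val_\nu\cD_n$ with $\nu$ and $n$ independent of $\alpha$. The order of vanishing of a matrix cannot decrease in a limit, so condition (b) of Lemma~\ref{lem:tight} holds for large $\alpha$.
\end{proof}

Thus $D_S^{(n)}$ is the greatest factor common to all ladder pairs with a given norm polynomial. Any further factor depends on the potential, and occurs only when a Darboux chain leads to a pair of lower order.

\section{Third- and Fourth-Order Ladder Operators}
\label{sec:PVI}

We now turn to $\mu=3,4$, where \cite[Section~6]{MP} expresses $V$ through Painlev\'e VI. Before counting integrals we must allow for ladders whose step is smaller than $2k$. After doing so we give two families for which \eqref{eq:DS} is not the whole factor.

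Call a ladder pair \emph{fundamental} if every $h\in k\mathbb Q$ with $\cL_h\ne0$ lies in $2k\ZZ$.

\begin{proposition}\label{prop:fund}
Let $(M,J)$ be a ladder pair whose potential is not a soliton potential. Then $\lambda\ge1$, and $M$ has a fundamental ladder pair of step $2k/a$ for some divisor $a$ of $\lambda$. The invariants of that pair are $\lambda/a$ and $\epsilon$.
\end{proposition}

\begin{proof}
If $\lambda=0$, the pair in Theorem~\ref{th:normal}(iii) has order $\epsilon=1$ and labels $\pm1$. By \eqref{eq:PT} its potential is zero, which is excluded.

Let $L$ be a ladder of least order with step $2kb/a$, where $a,b$ are positive integers. By Proposition~\ref{prop:unique}, $L^a$ is a multiple of $L^{(b)}$, and it is nonzero because its leading constants are $c_\pm^a$. Hence $c_+c_-\ne0$, and by Lemma~\ref{lem:reflect} a multiple of $L$ gives a ladder pair. Products and reflections of such ladders are nonzero, so the steps in $k\mathbb Q$ form a group containing $2k$. If $2k/a$ belongs to it, the corresponding pair has $\mu'_{an}=\mu_n$ by Proposition~\ref{prop:unique}. Thus $\lambda=a\lambda'$ and $\delta=\delta'$. The possible $a$ are therefore bounded, and the group is generated by $2k/a$ for the largest one.
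\end{proof}

We say that $V$ is \emph{of P\"oschl--Teller type} if it is Darboux equivalent to a potential \eqref{eq:PT}, with any value of $k$ and any origin of $\theta$. This includes the soliton potentials. Such a potential is a rational expression in elementary functions, solutions of hypergeometric equations and their derivatives.

\begin{theorem}\label{th:PVI}
A ladder pair of order $\mu=3$ or $4$ fails to be tight if and only if it is Darboux equivalent to a P\"oschl--Teller pair. If $V$ is not of P\"oschl--Teller type, then the pair is tight and fundamental, and for all $n\geq1$
\[
 \cL_{2nk}=J^n\bigl[D_S^{(n)}(N)\bigr]^{-1}\CC[N],\qquad \mumin(2nk)=\mu n-\sum_{s\in S}(n-s)_+ .
\]
\end{theorem}

\begin{proof}
The first statement is Corollary~\ref{cor:tight}, and the formulas follow from Proposition~\ref{prop:unique}. If $a\ge2$ in Proposition~\ref{prop:fund}, then $\lambda+\epsilon\le4$ forces $\lambda/a+\epsilon\le2$. Theorem~\ref{th:normal}(iii), applied to the fundamental pair, would then make $V$ of P\"oschl--Teller type.
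\end{proof}

\subsection{Hypergeometric and rational examples}
\label{subsec:examples}

Start from \eqref{eq:PT} with $\rho_1,\rho_2\notin\ZZ$, so that all four blocks have one element. By Lemma~\ref{lem:move}, a Crum chain whose seeds have distinct nonzero energies moves the corresponding vertices independently.

First let $b\notin\ZZ$ be incongruent to $\pm\rho_1,\pm\rho_2$ modulo $2$, and take any nonzero $\psi\in\cS_{k(b+1)}$. The seeds $\psi,J\psi,\ldots,J^{m-1}\psi$ move $m$ consecutive vertices to the same neighbour. The new pair has order four and parameters $\rho_1,\rho_2,b,b+2m$. Its blocks include $\{b,b+2m\}$ and $\{-b-2m,-b\}$, so
\[
 \mu_n=2n+2\min(n,m).
\]
Here $S$ is empty, and \eqref{eq:DS} gives only the bound $4n$. By Theorem~\ref{th:exist}, another potential with the same norm polynomial has $\mu_n=4n$.

Next suppose that $\rho_1$ exceeds the other labels in its class. Put $\nu_j=k(2j+1+\rho_1)$ and $\Theta_j=J^j\Theta_0$, where
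\[
 \Theta_0=(\sin k\theta)^{(1+\rho_1+\rho_2)/2}(\cos k\theta)^{(1+\rho_1-\rho_2)/2}
\]
spans the kernel of $J_-$ in $\cS_{\nu_0}$. The seed $\Theta_j$ moves $v(\nu_j)$ back across the edge labelled $\rho_1$. Use the seeds with $j$ in a finite set $\Sigma$ of nonnegative integers, and put $\mathsf M=\Sigma\cup\{-1,-2,\ldots\}$. That edge now separates $v(\nu_j)$ from $v(\nu_{j+n})$ exactly when one of $j,j+n$ lies in $\mathsf M$ and the other does not. Hence \eqref{eq:sum} gives
\begin{equation}
 \mu_n=n+\bigl|\mathsf M\,\triangle\,(\mathsf M+n)\bigr|,
 \label{eq:maya}
\end{equation}
the Jacobi counterpart of the formula in \cite{GGMM}.

For $(\rho_1,\rho_2)=(-\frac52,\frac92)$ and $\Sigma=\{1\}$ the seed is proportional to $(5-\cos^2k\theta)\Theta_0$, and the result is the potential $\mathcal R_1$ of \cite[Section~9.2]{MP}. It has $\mu_1=4$ and $\mu_n=2n$ for $n\ge2$, although $S$ is empty. For $\Sigma=\{1,3,\ldots,2m-1\}$ we get
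\begin{equation}
 \mu_1=2m+2,\qquad\mu_2=4,\qquad\mu_n\ge2n .
 \label{eq:zigzag}
\end{equation}
So the reduced square of a ladder can have much lower order than the ladder itself. This has to be taken into account in the planar problem.

\section{Integrals of the Superintegrable Extensions}
\label{sec:integrals}

To bound the order of an integral from below we need a description of all integrals. We show that each is a sum of products of radial shifts and angular ladders whose poles cancel in pairs. In this section $V$ is any analytic potential.

Consider
\[
 H=\frac12\Bigl(-\partial_r^2-\frac1r\partial_r+\frac{M}{r^2}\Bigr)+U(r),
\]
with $U$ as in Table~\ref{tab:radial} and $\omega,\kappa\ne0$. An \emph{integral} is a differential operator with analytic coefficients on $(0,\infty)\times I$ that commutes with $H$. Let $\mathcal R_{E,\nu}$ be the solution space of the radial equation with energy $E$ and $M=\nu^2$. The shift $K(\nu)$, taken from \cite[Section~7]{MP}, maps $\mathcal R_{E,\nu}$ to $\mathcal R_{E,\nu+2\ell}$. Its order is $g$, where $E$ has weight two and $\nu,\partial_r,\partial_\theta$ have weight one.

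\begin{table}[ht]
\centering
\caption{The radial shifts, their orders and their norms.}
\label{tab:radial}
\small
\begin{tabular}{@{}llccll@{}}
\toprule
Model & $U$ & $\ell$ & $g$ & $K(\nu)$ & $K(-\nu-2\ell)K(\nu)$\\
\midrule
Oscillator & $\frac12\omega^2r^2$ & $1$ & $2$ & $E+(\nu+1)(r^{-1}\partial_r-\nu r^{-2})$ & $E^2-\omega^2(\nu+1)^2$\\[1mm]
Coulomb & $-\kappa/r$ & $\frac12$ & $2$ & $\kappa+(\nu+\frac12)(\partial_r-\nu/r)$ & $\kappa^2+2E(\nu+\frac12)^2$\\[1mm]
Free & $0$ & $\frac12$ & $1$ & $\partial_r-\nu/r$ & $-2E$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{The radial shifts}

For $m\ge0$ put $K_m(\nu)=K(\nu+2\ell(m-1))\cdots K(\nu)$, reduced to first order in $\partial_r$, and put $K_{-m}(\nu)=K_m(-\nu)$. We use three properties.

First, by the last column of Table~\ref{tab:radial}, $K_m(\nu_0)$ is invertible over $\CC(E)$ for every $\nu_0\in\CC$. A common factor of the coefficients of $K_m$ in $\CC[E,\nu]$ would therefore involve $E$. But the part of $K_m$ homogeneous of degree $-2|m|\ell$ in $r$ is independent of $E$, and it is nonzero, as one sees by applying it to $r^{\mp\nu}$. So $K_m$ has no common factor.

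Second, $\psi^{(m)}=K_m(-m\ell)$ satisfies $\psi^{(m+2)}=K(m\ell)\psi^{(m)}K(-(m+2)\ell)$. We have $\psi^{(0)}=1$, while $\psi^{(1)}$ equals $E$, $\kappa$ and $\partial_r+1/(2r)$ in the three models. Hence $\psi^{(m)}$ is a scalar polynomial in $E$ of degree $\lfloor m\ell\rfloor$ if $gm$ is even, and it is not scalar if $gm$ is odd.

Third, for $m>|j|$ and $\nu=-(m+j)\ell$ the definition gives
\begin{equation}
 K_m=\psi^{(m-j)}K_j\quad(j\ge0),\qquad K_m=K_j\psi^{(m+j)}\quad(j\le0).
 \label{eq:Klink}
\end{equation}
At this point $K_m$ and $K_j$ are proportional over $\CC(E)$ exactly when $g(m-|j|)$ is even, and the ratio is then $\psi^{(m-|j|)}$. The same holds for $K_{-m}$ and $K_{-j}$ at the opposite point.

Put $\tau=\log r$ and $T=\partial_\tau^2-2r^2(U-E)$, so that $2r^2(H-E)=M-T$. Let $\mathbb F$ be an algebraic closure of $\CC(E,\nu)$, and let $\mathcal U$ be the space of operators $a+b\partial_\tau$ with $a,b\in\mathbb F[r,r^{-1},\tau]$. Left multiplication by $T$, followed by reduction modulo $T-\nu^2$ on the right, defines a linear map $\widehat T$ on $\mathcal U$. It satisfies $\widehat TK_m=(\nu+2m\ell)^2K_m$.

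\begin{lemma}\label{lem:radial}
Every finite-dimensional $\widehat T$-invariant subspace of $\mathcal U$ is spanned by some of the $K_m$.
\end{lemma}

\begin{proof}
Let $u=\nu^2+2r^2(U-E)$. This is a polynomial in $r$ with constant term $\nu^2$. Its degree $e$ is $4$ for the oscillator and $2$ otherwise. With primes denoting $\partial_\tau$,
\[
 (\widehat T-\nu^2)(a+b\partial_\tau)=(a''+2ub'+u'b)+(b''+2a')\partial_\tau .
\]
If $b\ne0$, write $b=\sum_{i=i_0}^{i_1}b_i(\tau)r^i$ with $b_{i_0}b_{i_1}\ne0$.

Consider an eigenvector with eigenvalue $\nu^2+c$, where $c\ne0$. If $b=0$ then $a=0$, so $b$ determines the eigenvector. Eliminating $a$ gives
\begin{equation}
 b''''-(4u+2c)b''-6u'b'-2u''b+c^2b=0 .
 \label{eq:b4}
\end{equation}
The highest power of $r$ gives $(2i_1+e)(i_1+e)=0$, so $i_0\le i_1<0$. The lowest power gives $\chi(\partial_\tau+i_0)b_{i_0}=0$, where $\chi(i)=(i^2+2\nu i-c)(i^2-2\nu i-c)$. Thus $\chi(i_0)=0$, that is, $c=h(2\nu+h)$ with $h=\pm i_0$. The only negative integer root of $\chi$ is then $-|h|$, and it is simple. So $b_{-|h|}$ is a nonzero constant for every eigenvector, and the eigenspace is one-dimensional. For the oscillator, the part of $b$ odd in $r$ also solves \eqref{eq:b4}. It must vanish, since its highest exponent would be $-2$ or $-4$. In every model, therefore, $h=2m\ell$ with $m\in\ZZ$, and the eigenvector is a multiple of $K_m$.

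Now suppose that $(\widehat T-\nu^2)(a+b\partial_\tau)$ is a constant $\gamma$. Then $-\frac12b'''+2ub'+u'b=\gamma$. If $b\ne0$, the lowest power shows that $i_0\ge0$. The coefficient of $r^{i_1+e}$ is then a nonzero multiple of $(2\partial_\tau+2i_1+e)b_{i_1}$, which cannot vanish. Hence $b=0$, $\gamma=0$ and $a$ is constant. In particular $K_0$ spans the eigenspace of $\nu^2$.

Finally, suppose that $(\widehat T-(\nu+2m\ell)^2)X=K_m$. Composing on the right with $K_{-m}(\nu+2m\ell)$ gives the equation just considered, with $\nu+2m\ell$ in place of $\nu$ and $\gamma\ne0$. This is impossible, so there are no nontrivial Jordan blocks.
\end{proof}

\subsection{All integrals}

A differential operator has a unique expression $Y=\sum y_{abij}(r,\theta)\partial_r^a\partial_\theta^bH^iM^j$ with $a,b\in\{0,1\}$, and its order is the largest $a+b+2i+2j$ that occurs. Replacing $H,M$ by $E,\nu^2$ gives the operator $Y(E,\nu)$ by which it acts on $\mathcal R_{E,\nu}\otimes\cS_\nu$. We extend the order to rational expressions by subtracting the weight of the denominator.

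\begin{theorem}\label{th:all}
The integrals of $H$ are exactly the operators given by finite sums
\begin{equation}
 Y(E,\nu)=\sum_{m\in\ZZ}K_m\Lambda_m,\qquad\Lambda_m\in\cL_{2m\ell}\otimes_{\CC[\nu]}\CC(\nu)[E],
 \label{eq:expand}
\end{equation}
such that $\Lambda_{-m}(E,\nu)=\Lambda_m(E,-\nu)$, the poles of $\Lambda_m$ are simple and lie at points $\nu=-(m+j)\ell$ with $j\in\ZZ\setminus\{m\}$, and at each such point
\begin{equation}
 K_m\Res\Lambda_m+K_j\Res\Lambda_j=0 .
 \label{eq:res}
\end{equation}
Moreover
\begin{equation}
 \ord Y=\max_m\bigl(g|m|+\ord\Lambda_m\bigr).
 \label{eq:ordY}
\end{equation}
\end{theorem}

\begin{proof}
Let $Y$ be an integral. We first show that its coefficients lie in the ring $\mathcal F$ of finite sums $f(\theta)r^i\tau^j$ with $i\in\ZZ$ and $j\ge0$. These are the analytic functions annihilated by some polynomial in $r\partial_r$ with integer roots. In local Cartesian coordinates let $y_j(x,\xi)$ be the part of degree $j$ of the full symbol of $Y$, with $\xi$ standing for $\partial_x$. Put $W=U+V/(2r^2)$, which lies in $\mathcal F$. Then $[H,Y]=0$ reads
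\[
 \xi\cdot\partial_xy_j=-\tfrac12\Delta y_{j+1}-\sum_{|\alpha|\ge1}\frac1{\alpha!}\,\partial_\xi^\alpha y_{j+1+|\alpha|}\,\partial_x^\alpha W .
\]
By downward induction, the right side is annihilated by some $P(r\partial_r)$ with integer roots. So $P(r\partial_r-1)y_j$ is annihilated by $\xi\cdot\partial_x$. It is a Killing tensor of the flat metric, and such tensors have components polynomial in $x$ \cite{Thompson}. Hence $y_j$ has coefficients in $\mathcal F$. The same then holds for $Y(E,\nu)$.

Let $\widehat M$ be left multiplication by $M$ on first-order angular operators, followed by reduction modulo $M-\nu^2$. The condition $[H,Y]=0$ is equivalent to $\widehat TY(E,\nu)=\widehat MY(E,\nu)$. Write $Y(E,\nu)$ as a finite sum of products of elements of $\mathcal U$ with linearly independent angular operators. The last identity shows that the radial factors span a $\widehat T$-invariant space. By Lemma~\ref{lem:radial}, $Y(E,\nu)=\sum K_m\Lambda_m$ with unique angular operators $\Lambda_m$ over $\mathbb F$, and $\widehat M\Lambda_m=(\nu+2m\ell)^2\Lambda_m$.

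Apply $\prod_j[\widehat M-(\nu+2j\ell)^2]$, the product being over the indices $j\ne m$ that occur. Since
\[
 (\nu+2m\ell)^2-(\nu+2j\ell)^2=4\ell(m-j)\bigl(\nu+(m+j)\ell\bigr),
\]
we find that $K_m\Lambda_m\prod_j(\nu+(m+j)\ell)$ is polynomial in $E$ and $\nu$. As $K_m$ has no common factor, so is $\Lambda_m\prod_j(\nu+(m+j)\ell)$. This proves \eqref{eq:expand} and the statement on the poles. The symmetry follows from uniqueness.

The residue of \eqref{eq:expand} at a point $\nu_0$ is a sum of eigenvectors of $\widehat M$. Two different indices $m,j$ give the same eigenvalue only if $\nu_0=-(m+j)\ell$. So the residue vanishes exactly when \eqref{eq:res} holds. Conversely, the stated conditions make \eqref{eq:expand} polynomial in $E$ and $\nu^2$, and it is annihilated by $\widehat T-\widehat M$. It therefore defines an integral.

For \eqref{eq:ordY}, clear denominators. In the part of highest weight replace $\partial_r$ by $\xi$, $E$ by $\frac12(\nu^2/r^2-\xi^2)$ and $\partial_\theta$ by $\pm i\nu$. The two resulting polynomials in $\xi,\nu$ determine that part, and they are multiplicative. For $K_m\Lambda_m$ they have degree $g|m|+\ord\Lambda_m$, are not both zero, and equal $e^{\pm2im\ell\theta}$ times functions independent of $\theta$. Different $m$ cannot cancel.
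\end{proof}

The order of an integral can thus be lowered only by giving the $\Lambda_m$ more poles. We now determine how far this can go.

\section{Integrals of Lowest Order}
\label{sec:lowest}

The residue conditions tie each extra pole of $\Lambda_m$ to a polynomial in $E$. Comparing the order gained from the pole with the order lost to that polynomial gives a sharp bound. We prove this bound, discuss the Coulomb case in which it can fail, and then decide when a single integral generates the rest.

Recall $d_0$ from Section~\ref{sec:ladders}. For $m\ge1$ define
\[
 d_m=\mumin(2m\ell)+gm-1-\eta_m,
\]
where $\eta_m=1$ if $\mumin(2m\ell)$ and $gm$ are both even, and $\eta_m=0$ otherwise. If $d_m$ is finite, take a ladder $L$ of least order with step $2m\ell$ and put $X=K_mL$. When $\eta_m=1$, Lemma~\ref{lem:reflect} shows that $X(-m\ell)$ is a scalar polynomial $\chi(E)$, of weight at most $gm$. By Theorem~\ref{th:all},
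\begin{equation}
 Z_m=\frac{X(\nu)-X(-\nu)}{\nu}\quad(\eta_m=0),\qquad
 Z_m=\frac{X(\nu)-\chi}{\nu(\nu+m\ell)}+\frac{X(-\nu)-\chi}{\nu(\nu-m\ell)}\quad(\eta_m=1)
 \label{eq:Z}
\end{equation}
is an integral of order $d_m$. These are the combinations used in \cite{KKM,MP23,MP}, here formed from a ladder of least order.

\begin{theorem}\label{th:least}
Let $V$ be any analytic potential. For the oscillator and free extensions, the least order of an integral that is not a polynomial in $H$ and $M$ is $\min_{m\ge0}d_m$. The same holds for the Coulomb extension under either of the following conditions:
\begin{enumerate}
\item[\textup{(a)}] there is no integer $m\ge0$ with $\cL_m\ne0$ and $\cL_{m+1}\ne0$;
\item[\textup{(b)}] $d_0=\infty$ and $\mumin(1)\le\mumin(m)$ for all integers $m\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The operators $Q$ and $Z_m$ attain the values $d_m$, so only the lower bound is needed. Let $Y\notin\CC[H,M]$ be an integral with expansion \eqref{eq:expand}. We leave case (b) to the end.

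\emph{Counting poles.} Fix $j\ge0$. Call a pole of $\Lambda_j$ \emph{outer} if it lies at $-(j\pm m)\ell$ with $m>j$. At an outer pole, \eqref{eq:res} and \eqref{eq:Klink} show that $\Lambda_m\ne0$, that $g(m-j)$ is even, and that $\psi^{(m-j)}(E)$ divides the residue. We claim that for each $a\ge0$ at most $a$ values of $m$ satisfy the first two conditions and $\deg\psi^{(m-j)}\le a$. For the oscillator $m-j\le a$. For the free model $m-j$ is even and at most $2a$. For the Coulomb model $m-j\le2a+1$, and by (a) we have $m\ne j+1$ and no two values of $m$ are consecutive. This proves the claim.

\emph{The case of nonscalar $\Lambda_0$.} Suppose that $\Lambda_0=f_0+Qf_1$ with scalar $f_0,f_1$ and $f_1\ne0$. Let $a$ be the degree of $f_1$ in $E$. Every pole of $f_1$ is outer, and the corresponding $\psi^{(m)}$ divides its residue. By the claim $f_1$ has at most $2a$ poles, all simple, so $\ord f_1\ge0$. The coefficient of $\partial_\theta$ in $\Lambda_0$ then gives $\ord Y\ge\ord\Lambda_0\ge d_0$.

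\emph{The case of scalar $\Lambda_0$.} Let $j\ge1$ be least with $\Lambda_j\ne0$, and let $a$ be the degree of $\Lambda_j$ in $E$. By \eqref{eq:res} and the claim, $\Lambda_j$ has at most $2a$ poles besides $0$ and $-j\ell$. Multiply the coefficient of $E^a$ in $\Lambda_j$ by $\nu(\nu+j\ell)$ and by the linear factors of these other poles. The result is a nonzero ladder $L$ of step $h=2j\ell$, and by \eqref{eq:ordY}
\[
 \ord L\le\ord\Lambda_j+2\le\ord Y-gj+2 .
\]
At $\nu=-j\ell$, condition \eqref{eq:res} says that $\psi^{(j)}\Res\Lambda_j$ is scalar. So $L(-h/2)$ is scalar, and it is zero if $gj$ is odd. If $gj$ is odd, $L$ is not primitive and $\ord L\ge\mumin(h)+1$. If $gj$ is even, Lemma~\ref{lem:reflect} gives $\ord L\ge2\lceil\mumin(h)/2\rceil$. In both cases $\ord Y\ge d_j$.

\emph{Condition \textup{(b)}.} Here $\Lambda_0$ is scalar. Let $n\ge1$ be greatest with $\Lambda_n\ne0$. The poles of $\Lambda_n$ lie among the $2n$ points $-(n+j)/2$, $-n\le j<n$. Multiply by the corresponding $2n$ linear factors and take a nonzero coefficient of a power of $E$. We obtain a ladder $L$ of step $n$ with $L(-n/2)$ scalar and $\ord L\le\ord Y$. Hence
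\begin{equation}
 \ord Y\ge2\lceil\mumin(n)/2\rceil ,
 \label{eq:top}
\end{equation}
and by (b) this is at least $2\lceil\mumin(1)/2\rceil=d_1$.
\end{proof}

\begin{corollary}\label{cor:least}
Let $(M,J)$ be a fundamental ladder pair whose potential is not a soliton potential, and let $k=p\ell/q$ with coprime positive integers $p,q$. Except for the Coulomb extension with $p=1$, the least order of an integral outside $\CC[H,M]$ is
\[
 \min_{n\ge1}d_{np}=\min_{n\ge1}\bigl(\mu_{nq}+gnp-1-\eta_{np}\bigr),
\]
with $\mu_{nq}$ given by \eqref{eq:mun}. If the pair is tight, the least order is $d_p$ in all cases.
\end{corollary}

\begin{proof}
The step $2m\ell$ lies in $2k\ZZ$ exactly when $p$ divides $m$, and $\mumin(2np\ell)=\mu_{nq}$. For the Coulomb extension, (a) holds if $p\ge2$. For a tight pair $\mu_{n+1}-\mu_n\ge\lambda\ge1$. So (b) holds when $p=1$, and $d_{np}\ge\mu_q+gp>d_p$ for $n\ge2$.
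\end{proof}

Together with Theorem~\ref{th:PVI}, this proves Table~\ref{tab:orders}. In general the minimum need not occur at $n=1$. For the family \eqref{eq:zigzag} with $k=1$ and the oscillator extension, the integral built from $J$ has order $2m+2$, while the one built from $L^{(2)}$ has order $6$.

\subsection{The exceptional Coulomb case}
\label{subsec:coulomb}

Theorem~\ref{th:least} is false for the Coulomb extension if both conditions are dropped. Take \eqref{eq:zigzag} with $m=2$, $k=\frac12$ and $\rho_1+\rho_2\notin\ZZ$. The eigenfunctions of a soliton potential are meromorphic in $\theta\in\CC$ and $\Theta_0$ is not, so this is not a soliton potential. Hence $d_0=\infty$, $d_1=d_2=6$ and $d_n>6$ for $n\ge3$.

The products $X_1=K_1J$ and $X_2=K_2L^{(2)}$ both have order $8$. Put $X_{-n}(\nu)=X_n(-\nu)$. We have $X_1(\nu+1)X_1(\nu)=X_2(\nu)\cD_2(\nu)$. The polynomial $\cD_2$ has degree $8$, is even in $\nu+1$, and has no zeros in $\frac12\ZZ$. Also $X_1(-\frac12)$ is a nonzero constant. With $c=X_1(-\frac12)/\cD_2(-\frac12)$ it follows that $X_2=cX_1$ at $\nu=-\frac32$ and $X_2=cX_{-1}$ at $\nu=-\frac12$. Consider
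\[
 \sum_{n=\pm1,\pm2}c^{\,2-|n|}X_n\prod_{|j|\le2,\ j\ne n}\bigl[(\nu+n)^2-(\nu+j)^2\bigr]^{-1}.
\]
The poles coming from two nonzero indices cancel in pairs. The remaining residues are scalars of degree at most one in $E$. Subtracting the corresponding principal parts leaves an integral, whose order is $4$ by \eqref{eq:ordY}.

In the case excluded from Corollary~\ref{cor:least}, inequality \eqref{eq:top} and the bound $\mu_{nq}\ge nq$ still limit the indices that occur in an integral of given order. Theorem~\ref{th:all} then reduces the search for the least order to a finite linear system.

\subsection{Generators of the symmetry algebra}

\begin{theorem}\label{th:generate}
Let $(M,J)$ be a fundamental ladder pair whose potential is not a soliton potential, and let $k=p\ell/q$ with coprime positive integers $p,q$. For each of the three extensions the following are equivalent:
\begin{enumerate}
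\item[\textup{(i)}] $H$, $M$ and $Z_p$ generate the algebra of all integrals;
\item[\textup{(ii)}] no Darboux chain applied to $M$ lowers $d_p$;
\item[\textup{(iii)}] the pair $(M,L^{(q)})$ is tight and, if $gp$ is odd, its set $S$ contains no even number.
\end{enumerate}
\end{theorem}

\begin{proof}
Rename $L^{(q)}$ as $J$, so that $k=p\ell$. We have $d_p=2\lceil\mu/2\rceil+gp-2$ if $gp$ is even and $d_p=\mu+gp-1$ if $gp$ is odd. So (ii) and (iii) are equivalent by Corollary~\ref{cor:tight}.

\emph{Top coefficients of all integrals.} Put $X_n=K_{np}L^{(n)}$ for $n\in\ZZ$. By Theorem~\ref{th:all} and Proposition~\ref{prop:unique}, every integral is a sum $\sum_{|j|\le n}X_jf_j$ with scalar $f_j(E,\nu)$. We then say that it has width at most $n$ and top coefficient $f_n$. The integrals of width zero form $\CC[H,M]$.

For $-n\le j<n$, call $j$ \emph{linked} to $n$ if $X_n$ and $X_j$ are proportional over $\CC(E)$ at $\nu=-(n+j)k$. The index $-n$ is always linked, and by \eqref{eq:Klink} the ratio $X_n/X_j$ is always a polynomial in $E$. Let $\pi_n$ be the product of the factors $\nu+(n+j)k$ over the linked $j$. By \eqref{eq:res}, every top coefficient lies in $\pi_n^{-1}\CC[E,\nu]$. Conversely, take $f_n$ in this set. The poles of $X_nf_n$ away from $\nu=0$ can be removed by subtracting terms $X_jc_j(E)/(\nu+(n+j)k)$ with $|j|<n$. Adding the image of the result under $\nu\mapsto-\nu$ removes the pole at $0$ and gives an integral. So the top coefficients are exactly $\pi_n^{-1}\CC[E,\nu]$.

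\emph{Top coefficients in the subalgebra.} Let $\cP$ be generated by $H$, $M$ and $Z=Z_p$, and let $\cP_1$ be the space of all integrals of width at most one. We have $\pi_1=\nu(\nu+k)^{\eta_p}$. The top coefficients of $Z$ and $[M,Z]$ are $1/\pi_1$ and $4k(\nu+k)/\pi_1$. Hence $1$, $Z$ and $[M,Z]$ form a basis of $\cP_1$ as a right $\CC[H,M]$-module, and $\cP$ is generated by $\cP_1$.

If two elements of $\cP_1$ have top coefficients $\tilde f$ and $f$, their product has top coefficient $\cD_2(\nu)\tilde f(\nu+2k)f(\nu)$. Some element of $Z\cP_1$ has the same one, so $\cP_1\cP_1\subset Z\cP_1+\cP_1$. It follows that $\cP=\sum_{i\ge0}Z^i\cP_1$. As a right module this is spanned by $1$ and the operators $Z^n$ and $Z^{n-1}[M,Z]$, $n\ge1$. Their top coefficients are $\cD_n/\Pi_n$ and $4k(\nu+k)\cD_n/\Pi_n$, where
\[
 \Pi_n(\nu)=\prod_{i=0}^{n-1}\pi_1(\nu+2ki).
\]
They form a basis of $\cD_n\Pi_n^{-1}\CC[E,\nu]$ over $\CC[E,\nu^2]$. By induction on the width, (i) holds if and only if
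\begin{equation}
 \pi_n\cD_n\ \text{ divides }\ \Pi_n\quad\text{for all }n\ge1 .
 \label{eq:divide}
\end{equation}

\emph{Necessity of \textup{(iii)}.} The zeros of $\Pi_n$ are simple. They lie in $C_0$, or in $C_0\cup C_1$ when $\mu$ and $gp$ are both even. So \eqref{eq:divide} implies condition (b) of Lemma~\ref{lem:tight}, with $\beta_{C_1}=0$ if $gp$ is odd. This is (iii).

\emph{Sufficiency of \textup{(iii)}.} Under (iii), $\cD_n=D_S^{(n)}$ divides $\Pi_n$, and $\nu=0$ is a zero of $\Pi_n/\cD_n$. Let $|j|<n$, and put $u=n-|j|$ and $\nu_0=-(n+j)k$. The point $\nu_0$ is a zero of $\Pi_n$ exactly when $u\mu$ and $ugp$ are both even. It is a zero of $\cD_n$ exactly when $u-s$ is positive and odd for some $s\in S$. Recall that $S$ contains no even number when $\mu$ is odd. The formula $\mu_u=u\mu-\sum_s(u-s)_+$ then shows that $\nu_0$ is a zero of $\Pi_n/\cD_n$ whenever $ugp$ and $\mu_u$ are both even.

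Suppose that $j$ is linked to $n$. Then $ugp$ is even by \eqref{eq:Klink}, and $L^{(n)}(\nu_0)$ is proportional to $L^{(j)}(\nu_0)$. It remains to show that $\mu_u$ is even. Taking adjugates and using \eqref{eq:reflect} gives the same proportionality with $j$ replaced by $-j$. We may thus assume $j\le0$, so that $\nu_0=-uk$. Put
\[
 x=v(\nu_0),\qquad y=v(\nu_0+2kn),\qquad y'=v(\nu_0+2kj)=\sigma y .
\]
Assume that $\mu_u$ is odd, so that $x$ is not plain. By Lemma~\ref{lem:tight}(d), the walk is a geodesic except possibly for one step to a central plain vertex and back. Hence $x$ lies on the geodesic from $y'$ to $y$. If the two proportional matrices are singular, they have the same kernel. Then the geodesics from $x$ to $y$ and to $y'$ begin with the same edge, which is impossible. If they are invertible, then $x=y=y'$ and $L^{(n-j)}(-(n-j)k)$ is scalar, being a multiple of $L^{(n)}(\nu_0)L^{(j)}(\nu_0)^{-1}$. Then $x$ is plain, again a contradiction. This proves \eqref{eq:divide}.
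\end{proof}

For a Painlev\'e VI potential that is not of P\"oschl--Teller type and has no integer $\rho_j$, no power of $J$ has a spectral factor. Condition (iii) then holds for all $p$ and $q$. In this case the reduced integral \eqref{eq:Z} built from $J^q$ has the least possible order, and with $H$ and $M$ it generates every symmetry.

\section{Conclusions and outlook}
\label{sec:conclusion}

The divisibility theorem of \cite{MP} has been replaced by an exact formula for the greatest spectral factor of every power of a ladder operator. The factor \eqref{eq:DS} is forced by the reflection $N\mapsto-N$, and it is all that the norm polynomial implies. Every further factor signals a Darboux equivalent potential with a ladder of lower order. For the planar systems these results give all integrals, the least order of an additional one, and a criterion for three operators to generate the symmetry algebra. They apply without exception to the Painlev\'e VI potentials that are not of P\"oschl--Teller type.

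Two cases remain without a closed formula. For soliton potentials there are two independent ladders of each step, so Theorem~\ref{th:factor} describes the powers of a given ladder but need not give $\mumin$. For the Coulomb extension with $p=1$ and a pair that is not tight, Section~\ref{subsec:coulomb} shows that several steps can cooperate, and in general we obtain only bounds and a finite linear problem. All our statements concern local differential operators. How the additional integrals act on self-adjoint realizations is a separate question.

\end{document}
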